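\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\tilde{O}}
\newcommand{\Diameter}{\textsc{Diameter}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\arraystretch}{1.3}

\title{Constant Diameter in Near-Linear Time for\\ Intersection Graphs of Segments and Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng~\cite{Chan26} recently showed how to decide in $n^{2-1/O(h^{\Delta+1})}$ time whether the intersection graph of $n$ line segments with $h$ slopes has diameter at most $\Delta$. The exponent approaches $2$ rapidly as $\Delta$ grows, and they asked for near-linear algorithms in the cases known to be subquadratic. We give such an algorithm for segments and for a range of other objects. Our results are:
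\begin{enumerate}
\item A deterministic $\OO(n)$-time algorithm for segments with $h$ slopes, for all constants $h$ and $\Delta$. The segments may overlap.
\item The same bound for axis-aligned squares of arbitrary sizes, and more generally for homothets of any constant number of fixed convex polygons. For general constant $\Delta$, an $n^{1+o(1)}$ bound was known only for unit squares.
\item A threshold at $\Delta=\Theta(\log\log n)$ for segments with few slopes. Our algorithm takes $n^{1+o(1)}$ time up to $\Delta=c\log\log n$, while Orthogonal Vectors reduces to instances with $\Delta=O(\log\log n)$. Earlier reductions needed $\Delta=\Omega(\log n)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The diameter of a graph can be found by a breadth-first search from each vertex. For sparse graphs this takes roughly quadratic time, and any polynomial improvement would refute the Orthogonal Vectors (OV) hypothesis~\cite{RV13}. Planar graphs are easier, the current bound being $\OO(n^{3/2})$~\cite{ZP26}.\footnote{Factors polylogarithmic in $n$ are suppressed by $\OO(\cdot)$. Logarithms are to base $2$.} We study intersection graphs of $n$ objects in the plane. Such a graph is given by its objects and may have quadratically many edges. We write \Diameter-$\Delta$ for the problem of deciding whether its diameter is at most $\Delta$.

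Bringmann et al.~\cite{Bring22} proved that \Diameter-$3$ is OV-hard for unit segments of arbitrary slopes, and that axis-aligned segments are OV-hard once $\Delta=\Omega(\log n)$. They also solved \Diameter-$2$ for axis-aligned unit squares in $O(n\log n)$ time. Duraj, Konieczny, and Pot\k{e}pa~\cite{DKP24} obtained $\OO(\Delta n^{7/4})$ time for unit squares, and Chan et al.~\cite{Chan25} obtained $\OO(n^{2-1/12})$ time for squares of arbitrary sizes and every $\Delta$. Both algorithms use bounded VC-dimension to store neighborhood balls in $n^{1-\Omega(1)}$ space each.

The work closest to ours is a second paper of Chan et al.~\cite{Chan26}. For segments with $h$ slopes, they solve \Diameter-$\Delta$ in $n^{2-1/O(h^{\Delta+1})}$ time, again through VC-dimension. For non-degenerate axis-aligned segments they achieve $\OO(n^{2-1/32})$ time for every $\Delta$, and they show that a third slope makes $\Delta=\Omega(\log n)$ OV-hard. They single out near-linear time as a major open question. For unit squares and constant $\Delta$ they come close, with $n2^{O(\sqrt{\log n\log\log n})}$ time. That algorithm recurses on coordinates modulo $1$, so it needs the squares to be congruent.

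We show that near-linear time is possible for all constant $\Delta$, both for segments with few slopes and for squares of any sizes.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\textbf{Objects} & \textbf{Bound} & \textbf{Previous} & \textbf{New}\\
\hline\hline
Segments with $h=O(1)$ slopes & upper & $n^{2-1/O(h^{\Delta+1})}$ \cite{Chan26} & $\OO(n)$\\
Axis-aligned unit squares & upper & $n2^{O(\sqrt{\log n\log\log n})}$ \cite{Chan26} & $\OO(n)$\\
Axis-aligned squares & upper & $\OO(n^{2-1/12})$, any $\Delta$ \cite{Chan25} & $\OO(n)$\\
Homothets of $O(1)$ convex polygons & upper & & $\OO(n)$\\
\hline
Axis-aligned segments, degenerate & lower & $\Delta=\Omega(\log n)$ \cite{Bring22} & $\Delta=O(\log\log n)$\\
$3$-slope segments, non-degenerate & lower & $\Delta=\Omega(\log n)$ \cite{Chan26} & $\Delta=O(\log\log n)$\\
\hline\hline
\end{tabular}
\caption{Bounds for \Diameter-$\Delta$. The upper bounds are running times for constant $\Delta$. The lower bounds give the value of $\Delta$ at which the OV hypothesis excludes $O(n^{2-\eps})$ time.}
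\label{tab:results}
\end{table}

\subsection{Our Contributions}

Table~\ref{tab:results} lists our results. The first improves both the $h$-slope algorithm and the $3$-slope lower bound of \cite[Theorem~1.1]{Chan26}. We call a set of segments \emph{non-degenerate} if every intersection is a proper crossing of two segments.

\begin{theorem}\label{thm:segments}
Fix $h$, and let $G$ be the intersection graph of $n$ segments with at most $h$ slopes.
\begin{enumerate}
\item \underline{Near-linear algorithm:} \Diameter-$\Delta$ can be solved deterministically in $n(\log n)^{2^{O(\Delta)}}$ time. This is $\OO(n)$ for every constant $\Delta$, and $n^{1+o(1)}$ for $\Delta\le c\log\log n$, where $c>0$ depends only on $h$.
\item \underline{Lower bound:} Under the OV hypothesis, \Diameter-$O(\log\log n)$ has no $O(n^{2-\eps})$-time algorithm for any $\eps>0$. This holds for (degenerate) axis-aligned segments, and for non-degenerate segments with three slopes.
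\end{enumerate}
\end{theorem}

For constant $\Delta$ the running time is thus optimal up to polylogarithmic factors. Under the OV hypothesis, the range of $\Delta$ with almost-linear time is optimal up to a constant factor, and the exponent $2^{O(\Delta)}$ cannot be lowered to $2^{o(\Delta)}$.

The algorithm is a special case of a more general one. A \emph{homothet} of $P$ is a set $z+\lambda P$ with $\lambda\ge0$.

\begin{theorem}\label{thm:polygons}
Fix convex polygons $P_1,\dots,P_h$, some of which may be segments. Let $G$ be the intersection graph of $n$ objects, each a homothet of some $P_i$. In $n(\log n)^{2^{O(\Delta)}}$ deterministic time, we can compute for every vertex the number of vertices within distance $\Delta$ of it.
\end{theorem}

In particular, if $G$ has constant diameter, then all eccentricities and the sum of all distances can be computed in $\OO(n)$ time.

The main step is a structural theorem: each vertex needs to remember only a few neighbors in order to find all short paths.

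\begin{theorem}\label{thm:guide-intro}
In the setting and time bound of Theorem~\ref{thm:polygons}, we can choose for each vertex $u$ a set $L(u)$ of at most $(\log n)^{2^{O(\Delta)}}$ neighbors with the following property. Whenever $2\le d(u,v)\le\Delta$, some shortest path from $u$ to $v$ has its second vertex in $L(u)$ or its second-to-last vertex in $L(v)$.
\end{theorem}

Dvo\v{r}\'ak~\cite{Dvo22} introduced such structures, under the name \emph{weak guidance systems}, in his study of structurally sparse graphs. Our construction is geometric. An antipodal argument shows that if two walks leaving $u$ and two walks entering $v$ have suitably nested coordinates, then one of the former can be spliced with one of the latter. We then select a few walks at each vertex so that nested pairs are always available, by repeatedly applying a version of the box covering theorem of B\'ar\'any and Lehel~\cite{BL87}. See Section~\ref{sec:guide}.

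Theorem~\ref{thm:guide-intro} answers single distance queries, but the diameter involves all $n^2$ pairs. In Section~\ref{sec:algo} we write the matrix of far pairs as a product of two matrices with sparse rows, which makes its row sums easy to compute. Here we use the color sequences of Chan et al.~\cite{Chan26} and extend their VC-dimension bound to polygons. In our algorithm the VC-dimension only bounds the degree of certain polynomials, so it affects the exponent of $\log n$ and not that of $n$. The lower bound is proved in Section~\ref{sec:lower}.

Our polylogarithmic factors are large, and we do not improve the known bounds for large $\Delta$. In particular, the $\OO(n^{2-1/32})$ bound of~\cite{Chan26} for non-degenerate axis-aligned segments still stands when the diameter is unrestricted.

\section{Preliminaries}

\paragraph{Objects.}
Fix a finite set $\cU=-\cU$ of unit vectors that contains the coordinate directions. An \emph{object} is a nonempty bounded intersection of closed half-planes with normals in $\cU$. It may be a segment or a point. Its \emph{support function} is $s_D(\theta)=\max_{x\in D}\ip{\theta}{x}$. The Minkowski difference $D-D'$ of two objects is an object, since each of its edges is parallel to an edge of $D$ or $D'$. Testing whether it contains the origin gives
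\begin{equation}\label{eq:meet}
D\cap D'\ne\emptyset\quad\Longleftrightarrow\quad s_D(\theta)+s_{D'}(-\theta)\ge0\ \text{ for all }\theta\in\cU.
\end{equation}

Two objects $D,D'$ \emph{alternate} if there are four directions, in cyclic order on the unit circle, at which $s_D-s_{D'}$ has signs $+,-,+,-$. An \emph{admissible family} is a family $V$ of $n$ objects, colored with $\chi$ colors, in which no two objects of the same color alternate.

Homothets of one convex set $P$ do not alternate. Indeed, if $D=z+\lambda P$ and $D'=z'+\lambda'P$ with $\lambda\ge\lambda'$, then $s_D-s_{D'}$ is the support function of $z-z'+(\lambda-\lambda')P$. It is negative on a convex cone, and hence on a single arc of directions. So the inputs of Theorem~\ref{thm:polygons} are admissible when colored by shape, and so are segments colored by slope.

Sections~\ref{sec:guide} and~\ref{sec:algo} apply to any admissible family. They access the geometry only by comparing the numbers $\pm s_D(\theta)$ for $\theta\in\cU$. Hidden constants depend on $|\cU|$ and $\chi$, and we assume $n\ge4$ and $\Delta\ge1$. A quantity is \emph{small} if it is at most $(\log n)^{2^{O(\Delta)}}$. Note that $2^{2^{O(\Delta)}}$ is small, and that a small quantity raised to the power $2^{O(\Delta)}$ is small.

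\paragraph{Walks and words.}
We write $d(u,v)$ for distance in the intersection graph and $N[u]$ for the set of objects meeting $u$. A \emph{walk} of length $r\ge1$ is a sequence $f=(f_0,\dots,f_r)$ of members of $V$ in which consecutive entries intersect; they may be equal. Its \emph{word} is its sequence of colors. We write $S'\sqsubseteq S$ if $S'$ is a subsequence of $S$, not necessarily contiguous.

A walk is \emph{minimal} if no walk with the same ends has a word that is a proper subsequence of its word. Minimality depends only on the ends and the word. Subwalks of minimal walks are minimal, and so are shortest paths between distinct vertices.

\paragraph{Range searching.}
After $\OO(n)$ preprocessing of $n$ points in fixed dimension, a range tree counts the points in a query box, and returns one if there is any, in $\OO(1)$ time~\cite{BCKO08}. We also use the following standard decomposition.

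\begin{lemma}\label{lem:biclique}
In $\OO(n)$ time, the ordered pairs of intersecting objects can be partitioned into sets $X_p\times Y_p$ so that each object lies in $\OO(1)$ of the sets $X_p$ and $Y_p$.
\end{lemma}
\begin{proof}
After sorting, condition~\eqref{eq:meet} for $(u,v)$ takes the form $a_\theta(u)>b_\theta(v)$ for all $\theta\in\cU$, where both sides are integers with the same number $O(\log n)$ of bits. For a tuple $p=(p_\theta)$ of bit strings, let $X_p$ consist of the $u$ for which every $a_\theta(u)$ starts with $p_\theta1$. Let $Y_p$ consist of the $v$ for which every $b_\theta(v)$ starts with $p_\theta0$.
\end{proof}

\paragraph{Fine-grained complexity hypothesis.}
In the OV problem we are given two sets $A,B$ of $N$ vectors in $\{0,1\}^d$, and must decide whether some $a\in A$ and $b\in B$ are orthogonal. We take the \emph{OV hypothesis} to say that for $d=\lceil\log^2N\rceil$ this cannot be done in $O(N^{2-\eps})$ time for any $\eps>0$. This follows from the version used in~\cite{Chan26}. The usual justification through the Strong Exponential Time Hypothesis is gone after the recent refutations of the Exponential Time Hypothesis (see the account in~\cite{Fis26}). We know of no refutation of the OV hypothesis itself, and the reduction in Section~\ref{sec:lower} is unconditional.

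\section{Guidance Systems for Segments and Polygons}\label{sec:guide}

Given sets $L(u)\subseteq N[u]$, call a walk $(f_0,\dots,f_r)$ \emph{guided} if for some $k\in\{0,\dots,r-1\}$,
\[
f_{i+1}\in L(f_i)\ \text{ for all }i<k,\qquad f_{i-1}\in L(f_i)\ \text{ for all }i>k+1.
\]
That is, the walk follows $L$ from both ends toward one \emph{free edge} $f_kf_{k+1}$. This section proves the following stronger form of Theorem~\ref{thm:guide-intro}.

\begin{theorem}\label{thm:guide}
For an admissible family, we can compute sets $L(u)\subseteq N[u]$ of small size in $n(\log n)^{2^{O(\Delta)}}$ time such that, for every minimal walk of length at most $\Delta$, there is a guided walk with the same ends and the same word.
\end{theorem}

We regard a walk $f$ of length $r$ as a point with $m=|\cU|(r+1)$ \emph{coordinates} $s_{f_i}(\theta)$, where $0\le i\le r$ and $\theta\in\cU$. Section~\ref{sec:four} gives a condition on these coordinates that forces walks to meet. Section~\ref{sec:cores} finds points satisfying the condition, and Section~\ref{sec:construct} combines the two.

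\subsection{Nested Pairs of Walks Meet}\label{sec:four}

Two pairs of numbers $(x,\bar x)$ and $(y,\bar y)$ are \emph{nested} if all four numbers are equal, or if both members of one pair lie strictly between the members of the other. In that case, however each pair is ordered,
\begin{equation}\label{eq:sign}
\sgn(y-x)=-\sgn(\bar y-\bar x).
\end{equation}
Two pairs of points, or of walks, are \emph{nested} if they are nested in every coordinate. Which pair is the inner one may depend on the coordinate.

\begin{lemma}\label{lem:four}
Let $f,\bar f,g,\bar g$ be walks of length $r\ge2$ with the same word. Suppose that $f,\bar f$ start at $u$, that $g,\bar g$ end at $v$, and that $(f,\bar f)$ and $(g,\bar g)$ are nested. Then $\varphi_i\cap\gamma_j\neq\emptyset$ for some $\varphi\in\{f,\bar f\}$, $\gamma\in\{g,\bar g\}$ and $i<j$.
\end{lemma}

The proof is modeled on Borsuk's antipodal theorem in the plane. If all these pairs of objects are disjoint, we track the rotation of a separating direction and obtain two values for it that differ by an odd multiple of $\pi$.

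\begin{proof}
Suppose that $\varphi_i\cap\gamma_j=\emptyset$ for all such $\varphi,\gamma,i,j$. For each ordered pair $D,D'$ of disjoint objects, use~\eqref{eq:meet} to fix $\nu(D,D')\in\cU$ with
\[
\ip{\nu(D,D')}{y-x}>0\quad\text{for all }x\in D,\ y\in D'.
\]
For unit vectors $a\ne-b$, let $\angle(a,b)\in(-\pi,\pi)$ be the signed angle from $a$ to $b$. Then $\angle(a,b)=\angle(-a,-b)=-\angle(b,a)$. If $a,b,c$ lie in a common open half-circle, then $\angle(a,b)+\angle(b,c)=\angle(a,c)$.

For a choice of $(\varphi,\gamma)$, write $\nu_{i,j}=\nu(\varphi_i,\gamma_j)$ for $i<j$, and set
\[
W(\varphi,\gamma)=\sum_{i=1}^{r-1}\angle(\nu_{i-1,i},\nu_{i,i+1}).
\]
Step~1 shows in particular that these angles are defined.

\medskip\noindent\emph{Step 1: $W$ is a function of $\gamma$ plus a function of $\varphi$.}
For $1\le i\le j\le r-1$, pick $x\in\varphi_{i-1}\cap\varphi_i$ and $y\in\gamma_j\cap\gamma_{j+1}$. The vectors
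\begin{equation}\label{eq:half}
\nu_{i-1,j},\quad\nu_{i-1,j+1},\quad\nu_{i,j+1},\quad\text{and also }\nu_{i,j}\text{ if }i<j,
\end{equation}
have positive inner product with $y-x$, so they lie in an open half-circle.

Consider lattice paths from $(0,1)$ to $(r-1,r)$ that stay in $\{(i,j):i<j\}$ and increase one index by one at each step. The \emph{rotation} of such a path is the sum of the angles between consecutive vectors $\nu_{i,j}$ along it. By~\eqref{eq:half} with $i=j$, the staircase $(0,1),(0,2),(1,2),(1,3),\dots$ has rotation $W(\varphi,\gamma)$. By~\eqref{eq:half} with $i<j$, the rotation does not change when we replace the steps $(i-1,j),(i,j),(i,j+1)$ by $(i-1,j),(i-1,j+1),(i,j+1)$. Repeated replacements turn the staircase into the path through $(0,r)$. Since $\varphi_0=u$ and $\gamma_r=v$, we get $W(\varphi,\gamma)=\alpha(\gamma)+\beta(\varphi)$, where
\[
\alpha(\gamma)=\sum_{j=1}^{r-1}\angle\bigl(\nu(u,\gamma_j),\nu(u,\gamma_{j+1})\bigr),\qquad
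\beta(\varphi)=\sum_{i=1}^{r-1}\angle\bigl(\nu(\varphi_{i-1},v),\nu(\varphi_i,v)\bigr).
\]

\medskip\noindent\emph{Step 2: comparing opposite choices.}
Let $(\bar\varphi,\bar\gamma)$ consist of the other walk from each pair, and let $\bar\nu_{i,j}=\nu(\bar\varphi_i,\bar\gamma_j)$. Fix $1\le i\le r-1$ and put
\[
a=\nu_{i-1,i},\quad b=\nu_{i,i+1},\quad\bar a=\bar\nu_{i-1,i},\quad\bar b=\bar\nu_{i,i+1},\quad\delta=s_{\gamma_i}-s_{\varphi_i}.
\]
A point of $\gamma_i\cap\gamma_{i+1}$ lies strictly beyond $\varphi_i$ in direction $b$, so $\delta(b)>0$. A point of $\varphi_{i-1}\cap\varphi_i$ lies strictly beyond $\gamma_i$ in direction $-a$, so $\delta(-a)<0$. In the same way, $s_{\bar\gamma_i}-s_{\bar\varphi_i}$ is positive at $\bar b$ and negative at $-\bar a$. By~\eqref{eq:sign}, its signs on $\cU$ are opposite to those of $\delta$. Thus
\[
\delta(b)>0,\qquad\delta(-\bar a)>0,\qquad\delta(-a)<0,\qquad\delta(\bar b)<0.
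\]
The objects $\varphi_i$ and $\gamma_i$ have the same color and do not alternate. Hence $b$ and $-\bar a$ lie in the same component of the unit circle with $-a$ and $\bar b$ removed. On this component the function $\theta\mapsto\angle(a,\theta)+\angle(\theta,-\bar b)$ is continuous and constant modulo $2\pi$, so it is constant. Evaluating it at $b$ and at $-\bar a$ yields
\[
\angle(a,b)-\angle(\bar a,\bar b)=\angle(a,-\bar a)-\angle(b,-\bar b).
\]
Summing over $i$, the right side telescopes:
\begin{equation}\label{eq:tele}
W(\varphi,\gamma)-W(\bar\varphi,\bar\gamma)=\angle(\nu_{0,1},-\bar\nu_{0,1})-\angle(\nu_{r-1,r},-\bar\nu_{r-1,r}).
\end{equation}

\medskip\noindent\emph{Step 3: the contradiction.}
Let $p=\nu(u,g_1)$, $\bar p=\nu(u,\bar g_1)$, $q=\nu(f_{r-1},v)$ and $\bar q=\nu(\bar f_{r-1},v)$. Applying~\eqref{eq:tele} to $(f,g)$ and to $(\bar f,g)$ gives
\begin{align*}
W(f,g)-W(\bar f,\bar g)&=\angle(p,-\bar p)-\angle(q,-\bar q),\\
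W(\bar f,g)-W(f,\bar g)&=\angle(p,-\bar p)-\angle(\bar q,-q).
\end{align*}
Add these equations. The last terms cancel, and by Step~1 we obtain $\alpha(g)-\alpha(\bar g)=\angle(p,-\bar p)$. Modulo $2\pi$, however, $\alpha(g)\equiv\arg\nu(u,v)-\arg p$ and $\alpha(\bar g)\equiv\arg\nu(u,v)-\arg\bar p$. So the left side is congruent to $\arg\bar p-\arg p$, whereas the right side is congruent to $\arg\bar p-\arg p+\pi$.
\end{proof}

\subsection{Cores of Point Sets}\label{sec:cores}

For each $\theta\in\cU$ we replace the values $s_D(\theta)$, $D\in V$, by their ranks, keeping ties. This does not affect nestedness. A set of walks becomes a multiset $F$ of points in $\{0,\dots,M-1\}^m$, where $M\le2n$ is a power of two, $m=O(\Delta)$, and $|F|\le n^{\Delta+1}$. Our sets $F$ are too large to list. We access them by \emph{box queries}, which count the elements in an axis-parallel box and return one if there is any.

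A subset $K\subseteq F$ \emph{covers} an element if that element lies in the closed bounding box of two, possibly equal, elements of $K$. B\'ar\'any and Lehel~\cite{BL87} proved that $F$ is covered by a subset whose size depends only on $m$. We need a constructive version, and can afford a logarithmic loss.

\begin{lemma}\label{lem:cover}
A subset $K\subseteq F$ of small size that covers $F$ can be found with a small number of box queries and small additional time.
\end{lemma}
\begin{proof}
Let $T=2^{3^m}$ and $b=2mT$. Start with $K=\emptyset$ and proceed in rounds. Let $H$ be the set of elements uncovered at the start of a round. In each coordinate, find the $b$ quantiles of $H$. They split the axis into at most $b$ single values and at most $b+1$ \emph{gaps}, each gap containing at most $|H|/b$ elements of $H$. From every cell of the resulting grid that meets $H$, add one element of $H$ to $K$.

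We claim that at most half of $H$ remains uncovered. Call two elements \emph{close} if they lie in the same gap in some coordinate. Every element is close to at most $m|H|/b$ elements of $H$. An element that remains uncovered is close to itself, since otherwise its cell is a single point. So if more than $|H|/2$ remain, a greedy choice yields a set $Z$ of $T+1$ uncovered elements, no two of them close.

For $x\in Z$, let $\Sigma(x)\subseteq\{-,0,+\}^m$ be the set of sign vectors $\sgn(y-x)$ over $y\in Z\setminus\{x\}$. Two distinct $x,y\in Z$ have $\Sigma(x)=\Sigma(y)$. Hence $\sgn(y-x)=\sgn(z-y)$ for some $z\in Z\setminus\{y\}$. Neither $x$ nor $z$ is close to $y$, so these signs are unchanged when $x$ and $z$ are replaced by the elements chosen from their cells. These two elements cover $y$, a contradiction.

There are therefore at most $\log|F|+1$ rounds, each adding at most $(2b+1)^m$ elements, so $|K|$ is small. The coordinates of $K$ and the intervals between them define a grid with at most $(2|K|+1)^m$ cells, each entirely covered or entirely uncovered. A box query on $H$ thus reduces to a small number of box queries on $F$. The quantiles are found by binary search.
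\end{proof}

A \emph{dyadic interval} is a set $\{j2^k,\dots,(j+1)2^k-1\}$. Let $\lev(x,y)$ be the least $k$ such that the integers $x$ and $y$ share a dyadic interval of size $2^k$. Thus $\lev(x,y)=0$ exactly when $x=y$. We now ask for each element to be covered several times, at finer and finer levels. Set $t=5m$.

\begin{definition}\label{def:core}
A subset $K\subseteq F$ is a \emph{core} of $F$ if for every $e\in F$ there are pairs $(f^1,\bar f^1),\dots,(f^t,\bar f^t)$ of elements of $K$, with repetitions allowed, such that the following hold in every coordinate $c$.
\begin{enumerate}
\item[(C1)] For each $a$, the value $e[c]$ lies in the closed interval spanned by $f^a[c]$ and $\bar f^a[c]$.
\item[(C2)] Let $I_a$ be the closed interval spanned by $\lev(e[c],f^a[c])$ and $\lev(e[c],\bar f^a[c])$. For each $a<t$, either $\max I_{a+1}<\min I_a$ or $I_{a+1}=\{0\}$.
\end{enumerate}
\end{definition}

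A union of cores of several sets is a core of their union. Also, (C1) and (C2) hold automatically in any coordinate that is constant on $F$.

\begin{lemma}\label{lem:core}
A core of $F$ of small size can be found with a small number of box queries and small additional time.
\end{lemma}
\begin{proof}
We recurse for $t$ levels on boxes $Q$ that are products of dyadic intervals, starting with the whole domain. At $Q$, use Lemma~\ref{lem:cover} to find a set $K_Q\subseteq F\cap Q$ covering $F\cap Q$, and add it to the core. Split each side of $Q$ into the single values taken by $K_Q$ and the maximal dyadic intervals avoiding those values. This gives at most $|K_Q|(\log M+1)$ parts per side. Recurse on each product of parts that meets $F$. The recursion has small degree and depth $O(\Delta)$, so its size is small.

For $e\in F$, let $Q_1\supseteq\dots\supseteq Q_t$ be the boxes containing $e$, and let $(f^a,\bar f^a)$ be a pair from $K_{Q_a}$ covering $e$. Then (C1) holds. If the side of $Q_{a+1}$ in coordinate $c$ is a single value, then $I_{a+1}=\{0\}$. Otherwise it is a dyadic interval, of size $2^k$ say, that contains $e[c]$, $f^{a+1}[c]$ and $\bar f^{a+1}[c]$ but neither $f^a[c]$ nor $\bar f^a[c]$. Then $\max I_{a+1}\le k<\min I_a$.
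\end{proof}

Although a core is computed from one set alone, any two cores fit together in the following sense.

\begin{lemma}\label{lem:nest}
If $F_1$ and $F_2$ have a common element, and $K_1$ and $K_2$ are cores of them, then some pair from $K_1$ and some pair from $K_2$ are nested.
\end{lemma}
\begin{proof}
Take the pairs $(f^a,\bar f^a)$ from $K_1$ and $(g^b,\bar g^b)$ from $K_2$ given by Definition~\ref{def:core} for a common element $e$. Fix a coordinate $c$, and let $I_a$ and $J_b$ be the corresponding intervals of levels. Call an interval \emph{mixed} if it contains $0$ and is not $\{0\}$. Call $(a,b)$ \emph{bad} for $c$ if $I_a$ or $J_b$ is mixed, or if both avoid $0$ and they intersect.

By (C2), each of the two sequences has at most one mixed interval, and its intervals that avoid $0$ are pairwise disjoint. Mixed intervals account for at most $2t$ bad pairs. In any other bad pair, one interval contains the left endpoint of the other, and each left endpoint accounts for at most one such pair. So at most $4t$ pairs are bad for $c$. Since $4tm<t^2$, some $(a,b)$ is bad for no coordinate.

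For this $(a,b)$ and any $c$, either $I_a=J_b=\{0\}$ or the two intervals are disjoint. In the first case all four values equal $e[c]$. In the second, suppose by symmetry that $k=\max J_b<\min I_a$. The dyadic interval of size $2^k$ around $e[c]$ contains $g^b[c]$ and $\bar g^b[c]$, but neither $f^a[c]$ nor $\bar f^a[c]$. By (C1), the latter two values lie on opposite sides of it.
\end{proof}

\subsection{The Construction}\label{sec:construct}

We would like to take a core of all walks leaving each vertex, but we cannot answer box queries on those sets quickly. Induction on the length lets us restrict to walks whose interiors can be listed.

\begin{proof}[Proof of Theorem~\ref{thm:guide}]
Start with empty sets $L(u)$. Walks of length $1$ are always guided, and enlarging the sets keeps guided walks guided. For $r=2,\dots,\Delta$ we perform the following round, assuming that the theorem's conclusion holds for lengths below $r$.

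A \emph{spine} is a sequence $(x_1,\dots,x_{r-1})$ with $x_{i-1}\in L(x_i)$ for $1<i\le r-1$, where $L$ is taken at the start of the round. For each word $S$ with $r+1$ letters, consider the walks with word $S$ whose interior is a spine. Let $F^{\rm out}_u$ be the set of those that start at $u$, and $F^{\rm in}_v$ the set of those that end at $v$.
\begin{enumerate}
\item For each $u$, compute a core of $F^{\rm out}_u$ and add the second vertex of each of its walks to $L(u)$.
\item For each $v$, compute a core of $F^{\rm in}_v$ and add the second-to-last vertex of each of its walks to $L(v)$.
\end{enumerate}

\noindent\emph{Correctness.}
Let $e$ be a minimal walk of length $r$ from $u$ to $v$, with word $S$. It suffices to find a walk with the same ends and word whose second vertex is in $L(u)$ or whose second-to-last vertex is in $L(v)$. The remaining $r-1$ edges then form a minimal walk, which we replace by a guided one.

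By induction we may assume that $(e_0,\dots,e_{r-1})$ is guided at the start of the round. If its free edge is not the first edge, then $e_1\in L(u)$ and we are done. Otherwise the interior of $e$ is a spine, so $e\in F^{\rm out}_u\cap F^{\rm in}_v$. By Lemmas~\ref{lem:nest} and~\ref{lem:four}, there are walks $\varphi$ and $\gamma$ in the respective cores with $\varphi_i\cap\gamma_j\ne\emptyset$ for some $i<j$. The walk
\[
(\varphi_0,\dots,\varphi_i,\gamma_j,\dots,\gamma_r)
\]
goes from $u$ to $v$, and its word is a subsequence of $S$. By minimality, $j=i+1$ and the word is $S$. If $i\ge1$, its second vertex is $\varphi_1\in L(u)$. If $i=0$, its second-to-last vertex is $\gamma_{r-1}\in L(v)$.

\medskip\noindent\emph{Implementation.}
We describe step~1; step~2 is symmetric. For each set $X_p\times Y_p$ of Lemma~\ref{lem:biclique}, let $F^p$ consist of the sequences $(x_1,\dots,x_r)$ such that $(x_1,\dots,x_{r-1})$ is a spine, $x_1\in Y_p$, $x_r$ meets $x_{r-1}$, and the colors are the last $r$ letters of $S$. If the color of $u$ is the first letter of $S$, then
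\[
F^{\rm out}_u=\bigcup_{p:\,u\in X_p}\{u\}\times F^p,
\]
and otherwise $F^{\rm out}_u$ is empty. We compute one core for each $F^p$ by Lemma~\ref{lem:core}, with zeros in place of the coordinates of $u$. By the remarks after Definition~\ref{def:core}, prepending $u$ and taking the union over $p$ gives a core of $F^{\rm out}_u$. Its size is small, with a bound that does not depend on the current sets $L$. There are $2^{O(\Delta)}$ words in all, so $\ell=\max_u|L(u)|$ stays small throughout.

There are at most $n\ell^{r-2}$ spines, and we list them. To answer a box query on $F^p$, scan the spines with $x_1\in Y_p$ that have the right colors and satisfy the box constraints. For each of them, by~\eqref{eq:meet}, the valid choices of $x_r$ are the objects of a given color whose support values lie in a $|\cU|$-dimensional box. A range tree handles these in $\OO(1)$ time. Each spine belongs to $\OO(1)$ indices $p$, and each $F^p$ receives a small number of queries. The total time is $n$ times a small factor.
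\end{proof}

\section{Near-Linear Time Constant-Diameter Algorithm}\label{sec:algo}

For a word $S$, let $R_S$ be the $V\times V$ matrix with $R_S(u,v)=1$ if some walk from $u$ to $v$ has a word $S'\sqsubseteq S$, and $R_S(u,v)=0$ otherwise. Its rows are essentially the sets $B_S(u)$ of Chan et al.~\cite{Chan26}. Its transpose is the matrix of the reversed word.

Theorem~\ref{thm:guide} will express $R_S$ through unions of a small number of rows or columns of matrices for shorter words. Full inclusion--exclusion for such a union has too many terms. We show that intersections of at most four sets suffice.

\subsection{VC-Dimension for a Fixed Word}

The next lemma says that the columns of $R_S$ have VC-dimension at most $4$. Chan et al.~\cite{Chan26} proved this for properly colored strings and for segments, building on the $K_5$ argument of Chang, Gao, and Le~\cite{CGL24}. We follow their approach and add the case of two polygons of the same color. We use the planar van Kampen--Flores theorem: under any continuous map of $K_5$ to the plane, the images of some two vertex-disjoint edges intersect~\cite{Mat03}.

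\begin{lemma}\label{lem:vc}
For any word $S$ and distinct $x_1,\dots,x_5\in V$, some vector in $\{0,1\}^5$ differs from $(R_S(x_i,v))_{i=1}^5$ for every $v\in V$.
\end{lemma}
\begin{proof}
Suppose not. Choose $v_i$ whose vector has a one only at $i$, and $v_{ij}=v_{ji}$ whose vector has ones exactly at $i$ and $j$. Fix witnessing walks $x_i\to v_i$ and $x_i\to v_{ij}$. Give the entries of each walk increasing \emph{positions} in $S$ that match their colors. We may give the first entry the first occurrence of its color in $S$, and the last entry the last occurrence of its color. Then $x_i$ has the same position in the five walks chosen from it, and $v_{ij}$ has the same position in the two walks chosen to it.

On each walk, pick a point, called a \emph{joint}, in the intersection of every two consecutive entries. Let $q_i$ be the first joint of $x_i\to v_i$. Let $\Gamma_{ij}$ be the polygonal curve that starts at $q_i$, visits the joints of $x_i\to v_{ij}$, then those of $x_j\to v_{ij}$ in reverse, and ends at $q_j$. Call the entries of the four walks from $x_i$ to $v_i,v_{ij}$ and from $x_j$ to $v_j,v_{ij}$ the \emph{$ij$-entries}. By convexity, each straight piece of $\Gamma_{ij}$ lies in an $ij$-entry, its \emph{host}. Each endpoint of the piece also lies in an $ij$-entry whose position differs from that of the host.

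There are distinct $i,j,k,l$ such that $\Gamma_{ij}$ meets $\Gamma_{kl}$. An $ij$-entry and a $kl$-entry with different positions are disjoint. Otherwise we could follow one walk to the entry with the smaller position and continue along the other walk. This would give a walk with word $\sqsubseteq S$ from $\{x_i,x_j\}$ to $\{v_k,v_l,v_{kl}\}$, or from $\{x_k,x_l\}$ to $\{v_i,v_j,v_{ij}\}$, contrary to the choice of these vertices.

Let pieces $ab$ of $\Gamma_{ij}$ and $cd$ of $\Gamma_{kl}$ meet at a point $z$. Their hosts $D,D'$ must have the same position, hence the same color. Moreover $a,b\in D\setminus D'$ and $c,d\in D'\setminus D$, so $z$ is interior to both pieces. Choose a direction $\theta_a$ with $\ip{\theta_a}{a}>s_{D'}(\theta_a)$. In this direction $a$ lies strictly beyond $c$, $d$ and $z$, and therefore also beyond $b$. Choose $\theta_b,\theta_c,\theta_d$ in the same way, exchanging $D$ and $D'$ for the last two. Each of the four points is the unique extreme one in its direction. So they form a convex quadrilateral with diagonals $ab$ and $cd$, and $\theta_a,\theta_c,\theta_b,\theta_d$ are in cyclic order. At these directions $s_D-s_{D'}$ has signs $+,-,+,-$, contradicting admissibility.
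\end{proof}

\subsection{Sparse Factorizations}

From now on, arithmetic is modulo $n+1$. Every count we need lies between $0$ and $n$, so it is determined by its residue. A \emph{$w$-factorization} of a $V\times V$ matrix $R$ is an identity
\[
R(u,v)=\sum_\beta A(u,\beta)B(v,\beta)
\]
in which every row of $A$ and of $B$ has at most $w$ nonzero entries. The number of indices $\beta$ is unrestricted, and we store only the nonzero entries.

Given such a factorization, the transpose of $R$ has a $w$-factorization, and the matrix with entries $1-R(u,v)$ has a $(w+1)$-factorization. If $R'$ has a $w'$-factorization, the entrywise product of $R$ and $R'$ has a $ww'$-factorization indexed by pairs. These are computed in time near-linear in their size. All row sums of $R$ are computed in $\OO(nw)$ time by first summing the columns of $B$.

The next lemma uses the fact that functions on a set system of bounded VC-dimension are polynomials of bounded degree. This fact comes from the algebraic proofs of the Sauer--Shelah lemma~\cite{FP83,Smo97}.

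\begin{lemma}\label{lem:union}
Suppose we are given a $w$-factorization of $R=R_S$, and a set $X(u)\subseteq V$ of size at most $\ell$ for each $u$, where $w,\ell\ge1$. In $\OO(n(\ell w)^{O(1)})$ time we can compute an $(\ell w+1)^4$-factorization of
\[
Z(u,v)=\prod_{x\in X(u)}\bigl(1-R(x,v)\bigr).
\]
\end{lemma}
\begin{proof}
For $T=\{x_1,\dots,x_k\}$, listed in a fixed order of $V$, let
\begin{equation}\label{eq:mono}
\mu_T(v)=\prod_{i=1}^kR(x_i,v)=\sum_{\beta_1,\dots,\beta_k}\ \prod_{i=1}^kA(x_i,\beta_i)\prod_{i=1}^kB(v,\beta_i).
\end{equation}
Tabulate the nonzero sums $\sum_v\prod_iB(v,\beta_i)$ over all tuples of at most five indices. Each $v$ contributes to $O(w^5)$ tuples. We can now compute $\sum_v\mu_T(v)$ with $O(w^5)$ lookups whenever $|T|\le5$.

Let $|T|=5$. Inclusion--exclusion over the subsets of $T$ gives the number of $v$ with each of the $32$ possible vectors $(R(x,v))_{x\in T}$. By Lemma~\ref{lem:vc}, one of these numbers is zero. So we find $P\subseteq T$ such that
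\[
\prod_{x\in P}R(x,v)\prod_{x\in T\setminus P}\bigl(1-R(x,v)\bigr)=0\qquad\text{for all }v.
\]
In the expansion of the left side, $\mu_T$ has coefficient $\pm1$. This rewrites $\mu_T$ as an integer combination of the $\mu_{T'}$ with $T'\subsetneq T$.

For each $u$, multiply the factors of $Z(u,\cdot)$ one at a time, and after each multiplication rewrite all terms with $|T|=5$. After $O(\ell^5)$ rewritings we obtain
\[
Z(u,v)=\sum_{T\subseteq X(u),\ |T|\le4}c_{u,T}\,\mu_T(v).
\]
Substituting~\eqref{eq:mono} gives a factorization indexed by tuples of at most four indices, including the empty tuple. Its right factor has entries $\prod_iB(v,\beta_i)$. A row of either factor has at most $\sum_{k=0}^4(\ell w)^k\le(\ell w+1)^4$ nonzero entries.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:polygons} and~\ref{thm:segments}(1)]
Compute the sets $L(u)$ of Theorem~\ref{thm:guide}, and let $\ell=1+\max_u|L(u)|$. We factorize $R_S$ for all words $S$ with at most $\Delta+1$ letters, in order of length. If $S$ has one letter, then $R_S=0$.

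Let $S$ have at least two letters. Let $S_1$ be $S$ without its first letter, and $S_2$ be $S$ without its last letter. Put $X(u)=\{u\}\cup L(u)$ if the color of $u$ is the first letter of $S$, and $X(u)=\{u\}$ otherwise. Define $Y(v)$ in the same way using the last letter. Let $E_S(u,v)$ be $1$ if $(u,v)$ is a walk with word $\sqsubseteq S$, and $0$ otherwise. We claim that
\begin{equation}\label{eq:rec}
1-R_S(u,v)=\bigl(1-E_S(u,v)\bigr)\prod_{x\in X(u)}\bigl(1-R_{S_1}(x,v)\bigr)\prod_{y\in Y(v)}\bigl(1-R_{S_2}(u,y)\bigr).
\end{equation}
If a factor on the right vanishes, then its witnessing walk, extended by $u$ or $v$ if necessary, shows that $R_S(u,v)=1$.

Conversely, suppose that $R_S(u,v)=1$. A shortest witnessing walk is minimal, so there is a guided witnessing walk $f$. If $f$ has length $1$, then $E_S(u,v)=1$. Otherwise its second vertex is in $L(u)$ or its second-to-last vertex is in $L(v)$; by symmetry assume the former. If the color of $u$ is the first letter of $S$, then $f_1\in X(u)$ and $R_{S_1}(f_1,v)=1$. If not, then $R_{S_1}(u,v)=1$. This proves~\eqref{eq:rec}.

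Splitting the sets of Lemma~\ref{lem:biclique} by color gives a $w_E$-factorization of $E_S$ with $w_E=\OO(1)$. Apply Lemma~\ref{lem:union} to $R_{S_1}$ and to the transpose of $R_{S_2}$, and multiply entrywise as in~\eqref{eq:rec}. For words with $k$ letters we obtain $w_k$-factorizations, where $w_1=1$ and
\[
w_k=1+(w_E+1)(\ell w_{k-1}+1)^8.
\]
Thus $\log w_k\le8\log w_{k-1}+O(\log\ell+\log\log n)$, and $w_{\Delta+1}$ is small.

Finally, the product of $1-R_S(u,v)$ over all $\chi^{\Delta+1}$ words with $\Delta+1$ letters is $1$ if $d(u,v)>\Delta$, and $0$ otherwise. It has a $w$-factorization with $w=(w_{\Delta+1}+1)^{\chi^{\Delta+1}}$, which is still small. Its row sums count, for each $u$, the vertices farther than $\Delta$ from $u$. The diameter is at most $\Delta$ exactly when all of them are zero.

The total time is $n(\log n)^{2^{C\Delta}}$ for a constant $C$. For $\Delta\le(\log\log n)/(2C)$, this is at most $n(\log n)^{\sqrt{\log n}}=n^{1+o(1)}$.
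\end{proof}

\section{Diameter Lower Bound for Segments with Few Slopes}\label{sec:lower}

As in the reductions of~\cite{RV13,Bring22}, we connect every vector to one hub for each of its nonzero coordinates. We make these connections through binary trees, so that $d$ coordinates cost only $O(\log d)$ in distance. Different trees cross, but only at segments of equal depth, so switching trees wastes a step.

\begin{theorem}\label{thm:lower}
An OV instance with $N$ vectors per side in dimension $d\ge2$ reduces in $\OO(Nd)$ time to \Diameter-$\Delta$ for $O(Nd)$ axis-aligned segments, with $\Delta=O(\log d)$. The same holds for non-degenerate segments with three slopes.
\end{theorem}

Taking $d=\lceil\log^2N\rceil$ proves Theorem~\ref{thm:segments}(2).

\begin{proof}
Pad with zeros so that $d=2^k$. Number the vectors of $A$ by $a=0,\dots,N-1$ and the coordinates by $0,\dots,d-1$. For $0\le t\le k$ and $0\le i<2^t$, let
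\[
P(a,i,t)=(N2^t-a-Ni,\ a+Ni).
\]
For fixed $t$, these points are distinct and lie on the line $x+y=N2^t$. Let $X=Nd+1$. For each $a$, create the following segments.
\begin{itemize}
\item A \emph{root} from $(-1,a)$ to $P(a,0,0)$, and a \emph{tail} consisting of the segments $[-j-1,-j]\times\{a\}$ for $j=1,\dots,2k+8$.
\item For $t<k$ and $i<2^t$, two \emph{links of depth $t+1$} starting at $P(a,i,t)$: a horizontal one to $P(a,i,t+1)$ and a vertical one to $P(a,i+2^t,t+1)$.
\item For each nonzero coordinate $i$ of vector $a$, a horizontal \emph{exit} from $P(a,i,k)$ to the line $x=X$.
\end{itemize}
Add the \emph{connector} $\{0\}\times[0,N-1]$, which meets exactly the roots. Build the same figure for $B$ with the order of the coordinates reversed, and rotate it by $180^\circ$ about $(X,Nd/2-1/4)$. The exits for coordinate $i$ now end on the \emph{hub} $\{X\}\times[Ni,Ni+N-1/2]$. Those of $A$ have integer heights and those of $B$ have half-integer heights. Add every hub that meets an exit.

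Let $T=2k+8$, $K=k+2$ and $\Delta=2(T+K)$. Assign \emph{layers} on the side of $A$ as follows. Each tail has layers $0,\dots,T-1$, starting from its far end. The roots and the connector have layer $T$, links of depth $t$ have layer $T+t$, exits have layer $T+K-1$, and hubs have layer $T+K$. On the side of $B$, use $\Delta$ minus these values.

Links of depth $t$ lie in the strip $N2^{t-1}\le x+y\le N2^t$ and meet its boundary only at their endpoints. Hence intersecting segments differ by at most one in layer. Moreover, the only edges between different layers join consecutive segments in the tail and tree of a single vector, or join an exit to its hub.

A path of length at most $\Delta$ from the far end of the tail of $a\in A$ to that of $b\in B$ must increase the layer at every step. Such a path exists exactly when $a$ and $b$ share a nonzero coordinate. So an orthogonal pair makes the diameter exceed $\Delta$.

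Suppose that there is no orthogonal pair. Two tail segments on opposite sides then lie on a common path of length $\Delta$. Two on the same side are within distance $2T+2\le\Delta$, through the connector. Each segment outside the tails is within distance $K+1$ of a connector, and the connectors are within distance $2K+2$ of each other. Every remaining pair is therefore within distance $T+4K+4$. This is at most $\Delta$ because $T\ge2K+4$.

\medskip\noindent\emph{Removing degeneracies.}
Modify each side before the rotation. At every point $P(a,i,t)$, and at every point where a tail segment touches another tail segment or a root, add a \emph{junction}: a segment of slope $-1$ that extends $1/5$ in each coordinate to either side of the point. Translate each tail segment, root, link and exit by a vector $(\eta,-\eta)$, using distinct values $\eta\in(0,1/10)$. Their endpoints slide along the junctions. Segments of consecutive layers that used to touch are now disjoint, and both meet the junction between them.

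Adjust the exits to end on $x=X$, and extend the connectors and hubs by $1/5$ at both ends. No two parallel segments meet any more. A much smaller extension and translation of the segments makes all intersections proper crossings of two segments, without changing the graph. Coordinates with $O(\log(Nd))$ bits suffice. Rotation by $180^\circ$ preserves slopes, so there are three slopes in all.

Give the junctions their own layers between the old ones. The layer structure is as before, now with $T=4k+16$ and $K=2k+3$. Since $T\ge2K+4$ still holds, the same argument applies with $\Delta=2(T+K)$.
\end{proof}

\end{document}
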